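\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Sym}{Sym}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}

\title{Radicals and Inertia for Elliptic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $A$ be an elliptic curve over a number field $K$. Hall and Perucca showed that one can recover $A$ up to $K$-isogeny from the prime divisors of the integers $\#A(k_\p)$, even if only a given infinite set of prime divisors is recorded. We give a short proof based on the action of inertia at $\ell$ on the $\ell$-torsion. It requires neither the open image theorem, nor horizontal isogeny theorems, nor the theory of complex multiplication.
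\end{abstract}


\section{Introduction}

Let $K$ be a number field, let $A,A'$ be elliptic curves over $K$, and write $S$ for the set of primes of $K$ at which both have good reduction. By the work of Faltings, the curves are $K$-isogenous exactly when $\#A(k_\p)=\#A'(k_\p)$ throughout $S$ (cf.~proposition~\ref{prop:faltings}). The purpose of this paper is to give a simple proof of the following refinement, due to Hall and Perucca \cite{HP11,HP13}:

\begin{thm}\label{thm1}
For any subset $S'\subseteq S$ of density one and any infinite set $\Lambda$ of rational primes, these two conditions are equivalent:
\begin{enumerate}
\item there is a $K$-isogeny $A\to A'$;
\item for each $\p\in S'$, the integers $\#A(k_\p)$ and $\#A'(k_\p)$ have the same prime divisors in $\Lambda$.
\end{enumerate}
\end{thm}

The proof in \cite{HP11} shows that $K(A[\ell])=K(A'[\ell])$ for infinitely many $\ell$. For this it uses the description of the mod-$\ell$ Galois image for $\ell\gg0$, that is, Serre's open image theorem and its counterpart for complex multiplication \cite{Serre}. The horizontal isogeny theorem of Frey and Jarden \cite{FJ} then gives an isogeny over $\bar K$, and further arguments are needed to descend to $K$. The most economical version we know is that of Perucca \cite{Perucca}, who assumes divisibility in one direction only, and it rests on the same results. In higher dimension there are analogues by Ratazzi \cite{Ratazzi} and Perucca \cite{Perucca} and, for $\Lambda$ of density one, by Hui \cite{Hui}. These also depend on the Galois image being large.

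We use no such information. Instead we work with one prime $\ell$ and show directly that the divisibility condition forces a congruence:

\begin{thm}\label{thm2}
Let $q$ be the least norm of a prime in $S$. Suppose the prime $\ell>16q^{12}$ is unramified in $K$ and lies under some $\fl\in S$. If
\[
	\ell\mid\#A(k_\p)\iff\ell\mid\#A'(k_\p)
\]
for all $\p$ in a density-one subset $S'\subseteq S$, then $\#A(k_\p)\equiv\#A'(k_\p)\pmod\ell$ for all $\p\in S$ not over $\ell$.
\end{thm}

Both theorems are proved in section~\ref{sec:proof}. The inertia group at $\fl$ supplies a family of Galois elements which act on $A[\ell]$ and on $A'[\ell]$ by the same matrix $z$. If any other Galois element acts by $\g$ and $\g'$, then $\g-z$ and $\g'-z$ are singular for the same $z$, and from this we extract $\Tr\g=\Tr\g'$. Theorem~\ref{thm2} needs only Chebotarev's theorem and textbook facts about elliptic curves. Faltings's criterion, which theorem~\ref{thm1} contains as a special case, is invoked once the equality of the point counts has been established.

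Several ingredients are borrowed, although we prove each of them. Lemma~\ref{lem:inertia} is Serre's local computation \cite[\S1.11]{Serre}, which serves in \cite{HP11} to control the ramification of a twisting character. Lemma~\ref{lem:homothety} is a mod-$\ell$ form of Deligne's remark that, because of the weights of Frobenius, the Zariski closure of an $\ell$-adic Galois image contains the homotheties (cf.~\cite[\S2.3]{Serre77}). Step~1 is also the starting point of \cite{HP11}.

\subsection{Notation}

We keep the following notation, and a prime $'$ marks the corresponding object for $A'$:
\begin{itemize}
\item $G_K$ : absolute Galois group of $K$
\item $k_\p,\ q_\p$ : residue field of $\p$ and its cardinality
\item $a_\p=q_\p+1-\#A(k_\p)$, for $\p\in S$
\item $\chi_\ell$ : cyclotomic character $G_K\to\F_\ell^\times$
\item $\G_\ell$ : image of $G_K$ in $\Aut(A[\ell])\times\Aut(A'[\ell])$
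\end{itemize}
Density always means Dirichlet density.


\section{Galois action on torsion points}

\subsection{Frobenius Elements}\label{sec:frob}

By the Weil pairing \cite[ch.~III, \S8]{Silverman}, the determinants of $A[\ell]$ and $A'[\ell]$ both equal $\chi_\ell$. Thus $\det\g=\det\g'$ for every $(\g,\g')\in\G_\ell$.

Suppose $\p\in S$ does not lie over $\ell$. Then $A[\ell]$ is unramified at $\p$, and a Frobenius element acts on it by an automorphism $\phi_\p$ satisfying
\begin{equation}\label{eqn:frob}
	\det(T-\phi_\p)\equiv T^2-a_\p T+q_\p\pmod\ell.
\end{equation}
In particular, $\det(\phi_\p-1)\equiv\#A(k_\p)\pmod\ell$. By Hasse's theorem, both complex zeros of $T^2-a_\p T+q_\p$ have absolute value $\sqrt{q_\p}$ (cf.~\cite[ch.~V, th.~2.3.1 and ch.~VII, \S4]{Silverman}).

\begin{prop}[{Faltings \cite[\S5, cor.~2]{Faltings}}]\label{prop:faltings}
The curves $A,A'$ are $K$-isogenous if and only if $a_\p=a'_\p$ for all $\p\in S$.
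\end{prop}


\subsection{Inertia}

Suppose $\ell$ is unramified in $K$ and lies under $\fl\in S$, so that $\ell$ is a uniformizer of the completion $K_\fl$. We fix an embedding $\bar K\to\bar K_\fl$, and we write $I\subseteq G_K$ for the inertia group and $\m$ for the maximal ideal of the integers of $\bar K_\fl$. Choose $\pi\in\m$ with $\pi^{\ell^2-1}=\ell$, and define
\[
	\theta:I\to\F_{\ell^2}^\times,\qquad \sigma\mapsto\sigma(\pi)/\pi\bmod\m.
\]
The polynomials $X^{\ell^2-1}-\ell$ and $((X+1)^\ell-1)/X$ are Eisenstein over the maximal unramified extension of $K_\fl$, so $I$ permutes the zeros of each transitively. Hence
\begin{equation}\label{eqn:onto}
	\theta(I)=\F_{\ell^2}^\times,\qquad\chi_\ell(I)=\F_\ell^\times.
\end{equation}

\begin{lem}\label{lem:inertia}
The action of $I$ on $A[\ell]$ has the following properties:
\begin{enumerate}
\item if $A$ is ordinary at $\fl$, then every $\sigma\in I$ has $1$ as an eigenvalue;
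\item if $A$ is supersingular at $\fl$, then there is a group isomorphism $A[\ell]\simeq\F_{\ell^2}$ under which every $\sigma\in I$ acts as multiplication by $\theta(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The formal group of $A$ at $\fl$ has height $h=1$ in the first case and $h=2$ in the second, and the kernel $N$ of reduction on $A[\ell]$ is the group of zeros in $\m$ of its multiplication series $[\ell](X)=\ell X+\cdots$ (cf.~\cite[ch.~V, th.~3.1 and ch.~VII, \S2]{Silverman}). By Weierstrass preparation, $[\ell](X)/X$ is a unit times an Eisenstein polynomial of degree $\ell^h-1$.

If $h=1$, then $\#N\leq\ell$. Since $\sigma-1$ maps $A[\ell]$ into $N$, it is singular.

If $h=2$, then $N=A[\ell]$, and each non-zero $\xi\in N$ has the same valuation as $\pi$. The formal group law is $X+Y$ plus terms of higher degree, so $\iota(\xi)=\xi/\pi\bmod\m$ defines an injective homomorphism $\iota:A[\ell]\to\bar\F_\ell$. As $I$ acts trivially modulo $\m$, we have $\iota(\sigma\xi)=\theta(\sigma)\iota(\xi)$. By (\ref{eqn:onto}), the image of $\iota$ is therefore $c\,\F_{\ell^2}$ for some $c\neq0$, and $c^{-1}\iota$ is the desired isomorphism.
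\end{proof}


\subsection{Homotheties}

Choose any bases of $A[\ell]$ and $A'[\ell]$, so that $\G_\ell$ consists of pairs of $2\times2$ matrices. Recall that $q=q_\p$ for some $\p\in S$. The next lemma lets us rescale any equation of small degree which holds on $\G_\ell$:

\begin{lem}\label{lem:homothety}
Suppose $\ell>16q^{12}$, and let $P(X,X')$ be a polynomial over $\F_\ell$ of degree at most $6$ in the entries of two $2\times2$ matrices. If $P$ vanishes on $\G_\ell$, then $P(s\g,s\g')=0$ in the polynomial ring $\F_\ell[s]$, for every $(\g,\g')\in\G_\ell$.
\end{lem}

\begin{proof}
We must show that the homogeneous components of $P$ vanish on $\G_\ell$. Let $V_k$ be the space of homogeneous polynomials of degree $k$, and let $\Phi$ be the operator
\[
	Q(X,X')\mapsto Q(\phi_\p X,\phi'_\p X')
\]
on $V=V_0\oplus\cdots\oplus V_6$. It preserves each $V_k$, and since $(\phi_\p,\phi'_\p)\in\G_\ell$, it preserves the subspace of polynomials vanishing on $\G_\ell$. So it suffices to show that the projections $V\to V_k$ are polynomials in $\Phi$. By the Chinese remainder theorem, this holds if no eigenvalue of $\Phi$ in $\bar\F_\ell$ occurs in two different $V_k$.

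Let $F$ be the splitting field over $\Q$ of $f=(T^2-a_\p T+q)(T^2-a'_\p T+q)$, and let $\lambda$ be a prime of $F$ over $\ell$. The eigenvalues of $\Phi$ on $V_1$ are those of $\phi_\p$ and $\phi'_\p$. Thus, by (\ref{eqn:frob}), each eigenvalue on $V_k=\Sym^kV_1$ is the reduction modulo $\lambda$ of a product of $k$ zeros of $f$, repetitions allowed. Such a product has absolute value $q^{k/2}$ in every complex embedding of $F$. The difference of two such products, for distinct values of $k\leq6$, is therefore a non-zero algebraic integer. Since $[F:\Q]\leq4$, its norm is at most $(2q^3)^4<\ell$ in absolute value, so it is not divisible by $\lambda$.
\end{proof}


\section{Proof of Theorems~\ref{thm1} and \ref{thm2}}\label{sec:proof}

In the first three steps we assume the hypotheses of theorem~\ref{thm2}. By (\ref{eqn:frob}), that theorem follows once we know
\begin{equation}\label{eqn:trace}
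	\Tr\g=\Tr\g'\quad\text{for all }(\g,\g')\in\G_\ell.
\end{equation}
We proceed in this order:
\begin{enumerate}
\item We translate the divisibility condition into a property of $\G_\ell$.
\item We prove (\ref{eqn:trace}) when both curves are supersingular at $\fl$.
\item We prove (\ref{eqn:trace}) when at least one curve is ordinary at $\fl$.
\item We let $\ell$ vary and obtain theorem~\ref{thm1}.
\end{enumerate}


\subsubsection*{Step 1}

By Chebotarev's theorem, each $(\g,\g')\in\G_\ell$ is a Frobenius element at some $\p\in S'$ not over $\ell$. Then $\det(\g-1)$ and $\det(\g'-1)$ are the residues of $\#A(k_\p)$ and $\#A'(k_\p)$, so one vanishes exactly when the other does. Applying this to a quotient $(\delta^{-1}\g,\delta'^{-1}\g')$ gives
\begin{equation}\label{eqn:singular}
	\det(\g-\delta)=0\iff\det(\g'-\delta')=0
	\qquad\text{for all }(\g,\g'),(\delta,\delta')\in\G_\ell.
\end{equation}


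\subsubsection*{Step 2}

Suppose $A,A'$ are both supersingular at $\fl$, and identify $A[\ell]$ and $A'[\ell]$ with $\F_{\ell^2}$ as in lemma~\ref{lem:inertia}. By (\ref{eqn:onto}), the group $\G_\ell$ contains $(z,z)$ for every $z\in\F_{\ell^2}^\times$.

Any $\F_\ell$-linear automorphism $\g$ of $\F_{\ell^2}$ has the form $v\mapsto av+bv^\ell$ with $a,b\in\F_{\ell^2}$, and its trace is $a+a^\ell$. Consider the ``circle''
\[
	C(\g)=\{z\in\F_{\ell^2}^\times:\det(\g-z)=0\}
	=\{\g(v)/v:v\in\F_{\ell^2}^\times\}
	=\{a+b\zeta:\zeta^{\ell+1}=1\}.
\]
The sum of its elements is its center $a$: this is clear if $b=0$, and otherwise the sum is $(\ell+1)a+b\sum\zeta=a$. Hence $C(\g)$ determines $\Tr\g$. For $(\g,\g')\in\G_\ell$ we have $C(\g)=C(\g')$ by (\ref{eqn:singular}), and (\ref{eqn:trace}) follows.


\subsubsection*{Step 3}

Suppose one of the curves, say $A$, is ordinary at $\fl$. By (\ref{eqn:onto}), there is $\sigma\in I$ such that $\chi_\ell(\sigma)$ generates $\F_\ell^\times$. It has the eigenvalue $1$ on $A[\ell]$ by lemma~\ref{lem:inertia}, and hence on $A'[\ell]$ by step~1. On both spaces the other eigenvalue is the determinant $\chi_\ell(\sigma)\neq1$. We choose bases of eigenvectors, and then the powers of $\sigma$ show that
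\[
	\bigl(\diag(t,1),\diag(t,1)\bigr)\in\G_\ell\quad\text{for all }t\in\F_\ell^\times.
\]

For a $2\times2$ matrix $X$, put $u(X)=X_{22}-1$ and $w(X)=\det X-X_{11}$, so that
\[
	\det\bigl(X-\diag(t,1)\bigr)=w(X)-t\,u(X).
\]
We claim that the following polynomial of degree $6$ vanishes on $\G_\ell$:
\[
	P(X,X')=u(X)\,w(X)\,\bigl(u(X)w(X')-w(X)u(X')\bigr).
\]
Indeed, if $(\g,\g')\in\G_\ell$ and $u(\g)w(\g)\neq0$, then $t=w(\g)/u(\g)$ lies in $\F_\ell^\times$ and $\g-\diag(t,1)$ is singular. So (\ref{eqn:singular}) gives $w(\g')=t\,u(\g')$, and the last factor is zero.

Now let $(\g,\g')\in\G_\ell$ be arbitrary. Write $x,y$ and $x',y'$ for the diagonal entries of $\g$ and $\g'$, and $d\neq0$ for their common determinant. Lemma~\ref{lem:homothety} gives the following identity in $\F_\ell[s]$:
\[
	0=P(s\g,s\g')=(ys-1)\,(ds^2-xs)\,\bigl(d(y-y')s^3+(xy'-x'y)s^2+(x'-x)s\bigr).
\]
The first two factors are non-zero polynomials, so the third is zero. Thus $x=x'$ and $y=y'$, which proves (\ref{eqn:trace}) and completes the proof of theorem~\ref{thm2}.


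\subsubsection*{Step 4}

In theorem~\ref{thm1}, proposition~\ref{prop:faltings} gives $1\Rightarrow2$. Conversely, if condition~2 holds, then theorem~\ref{thm2} applies to all but finitely many $\ell\in\Lambda$. For each $\p\in S$, the integer $a_\p-a'_\p$ is then divisible by infinitely many primes, so it is zero. By proposition~\ref{prop:faltings}, there is a $K$-isogeny $A\to A'$.~~Q.E.D.


\end{document}
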